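\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\hf}{\tfrac12}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The trace of Hecke operators for Maass forms]
{On the trace of Hecke operators for\\ Maass forms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every level $N$ prime to $n$, the trace of the Hecke operator $T_n$ on an
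eigenspace of the Laplacian for $\Gamma_0(N)$ is obtained from a residue of a
Dirichlet series of class numbers. One recurrence replaces the computation of
all elliptic, parabolic and cusp-fixing hyperbolic conjugacy classes. The result
is a corrected form of a theorem of X.-J.~Li, whose original statement is shown
to be false for $N=4$.
\end{abstract}

\maketitle

\section{Introduction}

Fix coprime positive integers $N$ and $n$. Put $X=\Gamma_0(N)\backslash\HH$,
where the upper half-plane $\HH$ carries the measure $dz=y^{-2}dx\,dy$ and the
Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)$. Let
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\Delta$ on
$L^2(X)$, with orthonormal eigenfunctions $\psi_j$, and write
$\lambda_j=\frac14+\kappa_j^2$. The Hecke operator
\[
(T_nf)(z)=\frac1{\sqrt n}\sum_{ad=n,\ 0\le b<d}f\Big(\frac{az+b}d\Big)
\]
is bounded on $L^2(X)$ and commutes with $\Delta$. Its trace on the
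$\lambda$-eigenspace is denoted by $\tr_\lambda T_n$.

Let $E_\fa(z,w)$ be the Eisenstein series attached to the inequivalent cusps
$\fa$, and let $\Phi(w)$ be their scattering matrix. By a \emph{resonance} we
mean a pole of $\Phi$ in the strip $0<\Re w<\hf$. At a resonance $L(2w,\chi)=0$
for some Dirichlet character $\chi$ modulo $N$; see \eqref{huxley}. The matrix
by which $T_n$ acts on the Eisenstein series is denoted by $A(w)$; see
Lemma~\ref{hecke}.

Let $\Omega$ be the set of positive nonsquare integers $d\equiv0,1\pmod4$. For
$d\in\Omega$, let $h_d$ be the number of $SL_2(\Z)$-classes of primitive integral
binary quadratic forms of discriminant $d$, and let
$\epsilon_d=(v+u\sqrt d)/2$ come from the least positive solution of
$v^2-du^2=4$. With $\iota(N)=N\prod_{p\mid N}(1+1/p)$, put
\begin{equation}\label{weight}
W_N(d,u)=\frac{\iota(N)}{\iota(M)}\,
\#\{x\bmod 2M:\ x^2\equiv d\ (\mathrm{mod}\ 4M)\},
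\qquad M=\frac N{(N,u)}.
\end{equation}

\begin{theorem}\label{main}
Let $N$ and $n$ be coprime positive integers, and let
\begin{equation}\label{series}
L_{N,n}(s)=\sum_{d\in\Omega}\sum_uW_N(d,u)\,\frac{h_d\ln\epsilon_d}{(du^2)^s},
\end{equation}
where $u$ runs over the positive integers for which $4n+du^2$ is a square. The
series converges absolutely for $\Re s>1$ and continues meromorphically to
$\Re s>0$. Away from the resonances, its poles are simple and lie among $s=1$,
$\hf$, $\hf\pm i\kappa_j$. If $\lambda_j\ne\frac14$, then
\begin{equation}\label{residue}
\tr_{\lambda_j}T_n=2n^{i\kappa_j}\Res_{s=1/2+i\kappa_j}L_{N,n}(s)
\end{equation}
for each sign of $\kappa_j$ such that $\hf+i\kappa_j$ is not a resonance. (Both
signs qualify if $\lambda_j>\frac14$, and at least one does if
$\lambda_j<\frac14$.) Finally,
\begin{equation}\label{quarter}
\tr_{1/4}T_n=\Res_{s=1/2}L_{N,n}(s)
+\tfrac14\tr\big(A(\hf)(I-\Phi(\hf))\big).
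\end{equation}
\end{theorem}

Formulas of the type \eqref{residue} are due to Conrey and Li \cite{CL}, who
treated square free $N$. For the remaining levels, Theorem~1 of Li \cite{Li}
considers the series $L_n^*(s)$ obtained from \eqref{series} on replacing $W_N$ by
\begin{equation}\label{liweight}
W_N^*(d,u)=\sum_{k\mid(N,u)}k\,\ell\big((d,N/k)\big)
\prod_{p\mid k}\Big(1-\frac1p\Big(\frac dp\Big)\Big)
\sum_{m\mid N/k}\Big(\frac dm\Big).
\end{equation}
Here $\ell(a)^2$ is the largest square dividing $a$, and our $u$ is the $ku$ of
\cite{Li}. That theorem asserts that $L_n^*$ has no poles in $\Re s>0$ other than
$1$, $\hf$, $\hf\pm i\kappa_j$, and that it satisfies \eqref{residue} for all
$j\ge1$. Its statement lets $m$ run over all divisors of $N/k$, while its proof
suggests that only square free $m$ are meant. \emph{On either reading both
assertions are false}, so the theorem cannot be proved as it is stated there.

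\begin{theorem}\label{false}
Let $N=4$, and adopt either reading of \eqref{liweight}.

\textup{(a)} $L_3^*(s)$ has a pole at $s=\rho/2$ for every nontrivial zero $\rho$
of $\zeta(s)$.

\textup{(b)} For each of infinitely many eigenvalues $\lambda_j>\frac14$ there is
an $n\equiv3\pmod4$ such that
$\tr_{\lambda_j}T_n\ne2n^{i\kappa_j}\Res_{s=1/2+i\kappa_j}L_n^*(s)$.
\end{theorem}

Theorem~\ref{main} keeps all the levels, operators and eigenvalues of Li's
theorem, and the same half-plane. It makes three corrections.

First, the weight is changed. For square free $N$ the two weights agree, both
being the product over $p\mid N$ of $p+1$ or $1+(\frac dp)$ according as $p\mid u$
or not. In general they differ, because the count in \cite[Lemma~4.5]{Li} is
incorrect. For $N=4$ it gives $2h_{24}$ classes of forms $[a,b,c]$ of
discriminant $24$ with $4\mid a$, although $b^2\equiv24\pmod{16}$ has no solution.

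Second, poles at the resonances are allowed. Booker and Lee \cite{BL} pointed out
that such poles had been overlooked in \cite{CL}.

Third, the eigenvalue $\frac14$ has its own formula. The argument of \cite{Li}
contains the factor $\Gamma(i\kappa)$ and does not apply when $\kappa=0$.

The proofs in \cite{CL} and \cite{Li} evaluate the Selberg trace formula one
conjugacy class at a time. Booker and Lee \cite{BL} start from Str\"ombergsson's
explicit formula for square free level, in which this evaluation has already been
made. An explicit formula for arbitrary level and $n=\pm1$ is derived in
\cite{BLS}. We keep the kernel of \cite{CL}, but we quote no trace formula. The
troublesome matrices all have trace at most $n+1$ in absolute value, and one only
needs to know that they produce no pole except at $s=\hf$. Green's formula
expresses their contribution at $s$ through their contributions at $s+1$ and
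$s+2$, and this is enough. The computation of the Hecke action on Eisenstein
series in \cite[Theorem~3.11]{Li} is also avoided, since we only use that $A(w)$
is entire and bounded on the critical line.

Several ingredients are borrowed. Sorting the kernel by the trace of the matrix
follows Zagier \cite{Za}. Continuing a Poincar\'e series by a
differential-difference equation is a classical device; see Selberg \cite{Se}.
The weight $W_N$ is the level factor familiar from the Eichler--Selberg formula
(Hijikata \cite{Hi}, Popa \cite{Po}); for Selberg zeta functions see Hashimoto
\cite{Ha}. The beta integral of Section~2 and the contour deformation of
Lemma~\ref{contour} are as in \cite{BL}.

Section~2 lists the spectral theory that we use and sets up the basic identity.
Its terms are integrated in Section~3. Theorem~\ref{main} is deduced in
Section~4. Section~5, which is not needed for Theorem~\ref{main}, contains the
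proof of Theorem~\ref{false}.

\section{The pre-trace formula}

For a cusp $\fa$ of width $q_\fa$, choose $g_\fa\in SL_2(\Z)$ with
$g_\fa\infty=\fa$ and put $\sigma_\fa z=g_\fa(q_\fa z)$. For large $Y$, let $X_Y$
be $X$ with the cusp regions $\sigma_\fa\{y>Y\}$ removed. Let $E_\fa^Y$ be
$E_\fa$ with its constant term subtracted in each of these regions. In integrals
over $r$ we always write $w=\hf+ir$. The following facts are in Iwaniec
\cite[Chapters 3, 6, 7, 10 and 11]{Iw}.

\smallskip
(i) $E_\fa(z,w)$ and $\Phi(w)=(\varphi_{\fa\fb}(w))$ are meromorphic in $w$, and
$\Delta E_\fa=w(1-w)E_\fa$. As $y\to\infty$,
\[
E_\fa(\sigma_\fb z,w)=\delta_{\fa\fb}y^w+\varphi_{\fa\fb}(w)y^{1-w}+o(1).
\]
We have $\Phi(w)\Phi(1-w)=I$. On $\Re w=\hf$ the series $E_\fa$ are regular and
$\Phi$ is unitary. For congruence groups $\Phi$ has no pole in $\hf\le\Re w<1$.

\smallskip
(ii) Let $k$ be a point-pair invariant whose transform
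$h(r)=\int_\HH k(i,z)y^{1/2+ir}dz$ is holomorphic and rapidly decreasing in a
strip $|\Im r|\le\hf+\varepsilon$. Then
\[
\sum_{\gamma\in\Gamma_0(N)/\pm1}k(\gamma z,z')
=\sum_{j\ge0}h(\kappa_j)\psi_j(z)\overline{\psi_j(z')}
+\frac1{4\pi}\sum_\fa\int_\R h(r)E_\fa(z,w)\overline{E_\fa(z',w)}\,dr,
\]
with absolute and locally uniform convergence.

\smallskip
(iii) The matrix $G_Y(r)$ with entries
$\langle E_\fa^Y(\cdot,w),E_\fb^Y(\cdot,w)\rangle$ satisfies the Maass--Selberg
relation
\begin{equation}\label{ms}
G_Y(r)=2(\ln Y)I-\Phi'(w)\Phi(1-w)
+\frac{\Phi(1-w)Y^{2ir}-\Phi(w)Y^{-2ir}}{2ir}.
\end{equation}
For fixed $Y$ and $R\ge1$,
\begin{equation}\label{weyl}
\#\{j:|\kappa_j|\le R\}+\int_{-R}^R\tr G_Y(r)\,dr\ll R^2 .
\end{equation}

\smallskip
Now let $\Re s>1$, and take $k(z,z')=(4yy'/|z-\overline{z'}|^2)^s$. Put
\[
\beta(s)=\int_\R\frac{dx}{(1+x^2)^s}=\frac{\sqrt\pi\,\Gamma(s-\hf)}{\Gamma(s)},
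\qquad
B_s(w)=\frac{\Gamma(s-w)\Gamma(s-1+w)}{\Gamma(2s-1)}.
\]
The function $1/\beta(s)$ is holomorphic for $\Re s>0$ and vanishes at $s=\hf$.
By Stirling's formula $B_s(\hf+ir)$ decays exponentially as $|\Re r|\to\infty$,
locally uniformly in $s$ and $\Im r$. Integrating first over $x$, we find
\[
h(r)=4^s\beta(s)\int_0^\infty\frac{y^{s+w-2}\,dy}{(1+y)^{2s-1}}
=4^s\beta(s)B_s(w),
\]
so (ii) applies.

For a real matrix $\gamma=\sm abcd$ of determinant $n$ and trace $t$, put
\[
\xi_\gamma(z)=\frac{c|z|^2+(d-a)x-b}y,\qquad v_\gamma(z)=t^2+\xi_\gamma(z)^2 .
\]
Since $(\gamma z-\bar z)(cz+d)=y(it-\xi_\gamma)$ and $|\gamma z-\bar z|\ge y$, we have
\begin{equation}\label{v}
k(\gamma z,z)=(4n)^sv_\gamma(z)^{-s},\qquad v_\gamma(z)\ge|cz+d|^2 .
\end{equation}
In particular $v_\gamma(gz)=v_{g^{-1}\gamma g}(z)$ for $g\in SL_2(\R)$.

Let $\MM$ be the set of integral matrices of determinant $n$ with $N\mid c$. It is
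the disjoint union of the cosets $\Gamma_0(N)\sm ab0d$ with $ad=n$, $0\le b<d$.
For $t\in\Z$ define a function on $X$ by
\[
K_t(z,s)=\sum_{\gamma\in\MM,\ \tr\gamma=t}v_\gamma(z)^{-s}.
\]
Apply $T_n$ in the variable $z$ to the expansion (ii), and then set $z'=z$. With
$s_j=\hf+i\kappa_j$, the result is
\begin{equation}\label{pretrace}
\frac{n^{s-1/2}}{2\beta(s)}\sum_{t\in\Z}K_t(z,s)
=\sum_{j\ge0}B_s(s_j)\,(T_n\psi_j)(z)\overline{\psi_j(z)}+H(z,s),
\end{equation}
where
\[
H(z,s)=\frac1{4\pi}\int_\R B_s(w)\sum_\fa(T_nE_\fa)(z,w)\overline{E_\fa(z,w)}\,dr .
\]

\section{Evaluation of the components}

We integrate the terms of \eqref{pretrace} over $X_Y$ and let $Y\to\infty$. Unless
a continuation is mentioned, $\Re s>1$.

\subsection{Components of small trace}

The next two lemmas hold for every $t$. They will be used for $|t|\le n+1$.

\begin{lemma}\label{cusp}
There are constants $C_{t,\fa}$ such that
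\[
K_t(\sigma_\fa z,s)=C_{t,\fa}\,\beta(s)|t|^{1-2s}\,y+O(1)
\]
for $y\ge1$, locally uniformly in $s$. For $t=0$ the main term is absent, and we
put $C_{0,\fa}=0$.
\end{lemma}

\begin{proof}
It suffices to treat $K_t(g_\fa z,s)$, which is the sum of $v_\gamma(z)^{-s}$ over
the matrices of trace $t$ in $g_\fa^{-1}\MM g_\fa$. Whether an integral matrix of
determinant $n$ lies in $g_\fa^{-1}\MM g_\fa$ depends only on its class modulo $N$.

A matrix with $c\ne0$ is determined by its trace, its determinant and the pair
$(c,d)$. By \eqref{v}, these matrices contribute at most
$\sum_{c\ne0}\sum_d|cz+d|^{-2\Re s}=O(1)$.

If $c=0$, then $ad=n$ and $a+d=t$. There are at most two such pairs $(a,d)$, and
none if $t=0$. For each pair, $b$ runs over certain residue classes modulo $N$.
The sum of $(t^2+((d-a)x-b)^2/y^2)^{-s}$ over one class differs from
\[
\frac1N\int_\R(t^2+b^2/y^2)^{-s}\,db=\frac1N\beta(s)|t|^{1-2s}y
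\]
by at most the total variation of the integrand, which does not depend on $y$.
\end{proof}

Put $C_t=\sum_\fa C_{t,\fa}$ and $c_t(s)=C_t\beta(s)|t|^{1-2s}$, with $c_0(s)=0$.
Since $X$ has finite area, Lemma~\ref{cusp} gives
\begin{equation}\label{finitepart}
\int_{X_Y}K_t(z,s)\,dz=c_t(s)\ln Y+I_t(s)+o(1),
\end{equation}
where $I_t$ is holomorphic for $\Re s>1$.

\begin{lemma}\label{small}
The function $I_t(s)/\beta(s)$ continues holomorphically to $\Re s>0$, apart from
at most a simple pole at $s=\hf$ with residue $C_t/2$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_\gamma=cy+P(x)/y$ with $P(x)=cx^2+(d-a)x-b$, and $v=v_\gamma$. Since
$P'^2-4cP=t^2-4n$, we have $\Delta\xi=-2\xi$ and $y^2|\nabla\xi|^2=v-4n$. Hence
\[
y^2|\nabla v|^2=4(v-t^2)(v-4n),\qquad-\Delta v=6v-4t^2-8n,
\]
and the chain rule gives
\begin{equation}\label{shift}
-\Delta v^{-s}=2s(2s-1)v^{-s}-p(s)v^{-s-1}+q(s)v^{-s-2},
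\end{equation}
where $p(s)=4s^2t^2+8ns(2s+1)$ and $q(s)=16ns(s+1)t^2$.

By \eqref{shift} and the bound $y|\nabla v|\le2v$, the gradients and Laplacians of
the terms of $K_t$ form locally uniformly convergent series. We may therefore
apply Green's formula term by term on a truncated fundamental polygon and sum. The
paired sides cancel, and we obtain
\[
-\int_{X_Y}\Delta K_t(z,s)\,dz=m'(Y),\qquad
m(y)=\sum_\fa\int_0^1K_t(\sigma_\fa(x+iy),s)\,dx .
\]
By \eqref{finitepart} and \eqref{shift}, $m'(Y)=\alpha_1\ln Y+\alpha_0+o(1)$ with
$\alpha_1$ independent of $Y$ and
\[
\alpha_0=2s(2s-1)I_t(s)-p(s)I_t(s+1)+q(s)I_t(s+2).
\]
Thus $m(Y)=\alpha_1Y\ln Y+(\alpha_0-\alpha_1)Y+o(Y)$. But
$m(Y)=c_t(s)Y+O(1)$ by Lemma~\ref{cusp}. So $\alpha_1=0$ and $\alpha_0=c_t(s)$,
that is,
\[
2s(2s-1)\frac{I_t(s)}{\beta(s)}
=\frac{c_t(s)}{\beta(s)}+\frac{p(s)I_t(s+1)-q(s)I_t(s+2)}{\beta(s)} .
\]
The right side is holomorphic for $\Re s>0$ and equals $C_t$ at $s=\hf$.
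\end{proof}

\subsection{Components of large trace}

Let $|t|>n+1$ and $D=t^2-4n$. Then $D>0$. Moreover $D$ is not a square, since
otherwise $t$ would be the sum of two integers with product $n$.

To a matrix $\gamma$ attach the binary form
$Q_\gamma(\mathbf x)=\det(\mathbf x,\gamma\mathbf x)$. Its value at $(1,0)$ is the
lower left entry of $\gamma$, and $Q_{g^{-1}\gamma g}=Q_\gamma\circ g$ for
$g\in SL_2(\Z)$. The map $\gamma\mapsto Q_\gamma$ is a bijection from the integral
matrices of determinant $n$ and trace $t$ onto the integral forms of discriminant
$D$. Each such form is uniquely $uQ$, with $u\ge1$ and $Q$ primitive of
discriminant $d=D/u^2\in\Omega$.

\begin{lemma}\label{count}
If $Q_\gamma=uQ$ as above, then exactly $W_N(d,u)$ cosets
$g\in SL_2(\Z)/\Gamma_0(N)$ satisfy $g^{-1}\gamma g\in\MM$.
\end{lemma}

\begin{proof}
The first column $(x,y)$ of $g$ identifies the cosets with the $\iota(N)$ points
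of $\mathbb P^1(\Z/N)$. The condition is $N\mid uQ(x,y)$, that is, $M\mid Q(x,y)$
with $M=N/(N,u)$. Each point of $\mathbb P^1(\Z/M)$ has $\iota(N)/\iota(M)$ lifts,
so it remains to count the zeros of $Q$ in $\mathbb P^1(\Z/M)$.

After passing to an equivalent form, we may assume that $Q=[a,b,c]$ with
$(a,M)=1$. Every zero then has the shape $(x:1)$, and $M\mid Q(x,1)$ if and only if
$(2ax+b)^2\equiv d\pmod{4M}$. As $x$ runs modulo $M$, the number $2ax+b$ runs once
over the classes modulo $2M$ that have the parity of $d$. This gives \eqref{weight}.
\end{proof}

\begin{lemma}\label{large}
For $|t|>n+1$,
\[
\int_XK_t(z,s)\,dz=2\beta(s)\frac{a(t)\,|t|^{1-2s}}{\sqrt{t^2-4n}},
\qquad\text{where}\quad
a(t)=\sum_{\substack{d\in\Omega,\ u\ge1\\du^2=t^2-4n}}W_N(d,u)\,h_d\ln\epsilon_d .
\]
\end{lemma}

\begin{proof}
Let $F$ be a fundamental domain for $SL_2(\Z)$. The sets $g^{-1}F$, with
$g\in SL_2(\Z)/\Gamma_0(N)$, tile $X$. By Lemma~\ref{count} the integral equals
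$\int_F\sum_\gamma W_N(d,u)v_\gamma(z)^{-s}dz$, where $\gamma$ now runs over all
integral matrices of determinant $n$ and trace $t$.

Those with given $(d,u)$ form $h_d$ conjugacy classes under $SL_2(\Z)$. The
centralizer of $\gamma$ in $PSL_2(\Z)$ is the group of automorphs of $Q$, which is
generated by a matrix with eigenvalues $\epsilon_d^{\pm1}$; see \cite{Sa}. Unfold
the sum over a class and diagonalize $\gamma$ by an element of $SL_2(\R)$. The
class then contributes $W_N(d,u)$ times
\[
\int_1^{\epsilon_d^2}\!\!\int_\R\Big(t^2+\frac{Dx^2}{y^2}\Big)^{-s}\frac{dx\,dy}{y^2}
=2\beta(s)\frac{|t|^{1-2s}}{\sqrt D}\ln\epsilon_d .\qedhere
\]
\end{proof}

\subsection{The Eisenstein component}

\begin{lemma}\label{hecke}
We have $T_nE_\fa(z,w)=\sum_\fb A_{\fa\fb}(w)E_\fb(z,w)$, where each
$A_{\fa\fb}(w)$ is a finite sum of terms $n^{-1/2}\alpha^w$ with $\alpha>0$.
\end{lemma}

\begin{proof}
Let $w>1$ be real. Each matrix $\gamma=\sm ab0d$ in the definition of $T_n$ takes
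$\fb$ to a point equivalent to one of our cusps $\fc$. So
$\gamma\sigma_\fb z=\gamma'\sigma_\fc(\alpha z+\alpha')$ with
$\gamma'\in\Gamma_0(N)$, $\alpha>0$ and $\alpha'$ real. By (i),
\[
(T_nE_\fa)(\sigma_\fb z,w)=A_{\fa\fb}(w)y^w+o(1)\qquad(y\to\infty),
\]
where $A_{\fa\fb}(w)$ is the sum of $n^{-1/2}\alpha^w$ over those $\gamma$ for which
$\fc=\fa$. Hence $T_nE_\fa-\sum_\fb A_{\fa\fb}E_\fb$ is a bounded solution of
$\Delta f=w(1-w)f$ on $X$. It vanishes, because $w(1-w)<0$ and $\Delta\ge0$ on
$L^2(X)$. The identity extends to all $w$ by continuation.
\end{proof}

\begin{lemma}\label{contour}
Let $f$ be meromorphic in the plane and regular on $\Re w=\hf$, with
$\int_{-R}^R|f(w)|\,dr\ll R^2$ for $R\ge1$. Then
\[
\widehat f(s)=\frac1{4\pi}\int_\R B_s(w)f(w)\,dr\qquad(\Re s>\hf)
\]
continues meromorphically to $\Re s>0$. It is regular for $\Re s\ge\hf$, and
$\widehat f(\hf)=\hf f(\hf)$. In the strip $0<\Re s<\hf$ it differs from
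$\hf\big(f(s)+f(1-s)\big)$ by a holomorphic function.
\end{lemma}

\begin{proof}
The integral is holomorphic both for $\Re s>\hf$ and for $0<\Re s<\hf$. Fix
$s^*$ with $\Re s^*=\hf$. Let $\mathcal C$ be the line $\Re w=\hf$, indented to the
right around $s^*$ and $1-s^*$ by semicircles so small that no pole of $f$ is met.
As a function of $w$, $B_s(w)$ has residue $-1$ at $w=s$ and residue $1$ at
$w=1-s$. For $s$ near $s^*$ and to the right of the line, we therefore have
\[
\widehat f(s)=\hf f(s)+\frac1{4\pi i}\int_{\mathcal C}B_s(w)f(w)\,dw .
\]
The right side is holomorphic near $s^*$. If $s^*=\hf$, the integral vanishes at
$s=\hf$ because of the factor $1/\Gamma(2s-1)$. For $s$ to the left of the line,
straightening $\mathcal C$ crosses $w=1-s$ and adds the term $\hf f(1-s)$.
\end{proof}

Put
\[
\omega(w)=-\tr\big(A(w)\Phi'(w)\Phi(1-w)\big).
\]
The matrix $A(w)$ is entire and bounded on $\Re w=\hf$, and the entries of the Gram
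matrix $G_Y(r)$ are bounded by its trace. So \eqref{ms} and \eqref{weyl} show that
Lemma~\ref{contour} applies to $\omega$, as it does to $\tr A$. By (i), every pole
of $\widehat\omega$ in $\Re s>0$ is a resonance.

\begin{lemma}\label{eis}
As $Y\to\infty$,
\[
\int_{X_Y}H(z,s)\,dz=2\,\widehat{\tr A}(s)\ln Y+\widehat\omega(s)
+\tfrac14B_s(\hf)\tr\big(A(\hf)\Phi(\hf)\big)+o(1).
\]
\end{lemma}

\begin{proof}
Fix a large $Y_0$ and let $Y\ge Y_0$. The integral
$\int_{X_Y}E_\fb\overline{E_\fa}\,dz$ differs from
$\langle E_\fb^Y,E_\fa^Y\rangle$ by the integral of
$E_\fb^{Y_0}\overline{E_\fa^{Y_0}}$ over $X\setminus X_Y$. This difference tends to
zero for each $r$ and is bounded by $\tr G_{Y_0}(r)$. By Lemma~\ref{hecke},
\eqref{weyl} and dominated convergence,
\[
\int_{X_Y}H(z,s)\,dz=\frac1{4\pi}\int_\R B_s(w)\tr\big(A(w)G_Y(r)\big)\,dr+o(1).
\]
The first two terms of \eqref{ms} give the first two terms of the lemma. The third
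term of \eqref{ms} equals
\[
\frac{\Phi(1-w)-\Phi(w)}{2ir}\,Y^{2ir}+\Phi(w)\frac{\sin(2r\ln Y)}r .
\]
The first part contributes $o(1)$ by the Riemann--Lebesgue lemma. For the second
part, use that $\int_\R f(r)r^{-1}\sin(2r\ln Y)\,dr\to\pi f(0)$ for smooth
integrable $f$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Dirichlet's class number formula gives
$h_d\ln\epsilon_d=\sqrt d\,L(1,(\frac d\cdot))\ll\sqrt d\ln d$. As $W_N$ is bounded,
$a(t)\ll t\ln^2t$ for $t>n+1$. Up to finitely many entire terms, $L_{N,n}(s)$ is
$\sum_{t>n+1}a(t)(t^2-4n)^{-s}$. Hence $L_{N,n}(s)$ and
\[
Z(s)=\sum_{t>n+1}\frac{a(t)\,t^{1-2s}}{\sqrt{t^2-4n}}
\]
converge absolutely for $\Re s>1$. Corresponding terms differ by
$O(a(t)t^{-2\Re s-2})$, so $L_{N,n}-Z$ is holomorphic for $\Re s>0$. It is
therefore enough to prove the remaining assertions for $Z$.

Integrate \eqref{pretrace} over $X_Y$ and let $Y\to\infty$. The sums over $j$ and
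over $|t|>n+1$ pass to the limit by dominated convergence. We use
\eqref{finitepart} for $|t|\le n+1$, Lemma~\ref{large} for $|t|>n+1$, and
Lemma~\ref{eis} for $H$. The coefficients of $\ln Y$ give
\begin{equation}\label{logs}
\frac{n^{s-1/2}}2\sum_{|t|\le n+1}\frac{c_t(s)}{\beta(s)}=2\,\widehat{\tr A}(s),
\end{equation}
and the constant terms give
\begin{equation}\label{final}
\begin{split}
2n^{s-1/2}Z(s)={}&\sum_{j\ge0}B_s(s_j)\langle T_n\psi_j,\psi_j\rangle+\widehat\omega(s)\\
&+\tfrac14B_s(\hf)\tr\big(A(\hf)\Phi(\hf)\big)
-\frac{n^{s-1/2}}2\sum_{|t|\le n+1}\frac{I_t(s)}{\beta(s)} .
\end{split}
\end{equation}

Consider the right side of \eqref{final} in $\Re s>0$. By \eqref{weyl} the sum over
$j$ converges locally uniformly away from the poles of its terms. If $s_j\ne\hf$,
the only poles of $B_s(s_j)$ in this half-plane are at $s_j$ and $1-s_j$, and they
are simple with residue $1$. The only pole of $B_s(\hf)$ is at $\hf$, and it is
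simple with residue $2$. The poles of $\widehat\omega$ are resonances. By
Lemma~\ref{small}, the last term has at most a simple pole at $\hf$.

This proves the continuation and the assertion on poles. Taking residues in
\eqref{final} at a point $s_j\ne\hf$ that is not a resonance gives \eqref{residue}.

Finally, continuing \eqref{logs} to $s=\hf$ gives
$\hf\sum_{|t|\le n+1}C_t=\tr A(\hf)$. So the residues of \eqref{final} at $s=\hf$
satisfy
\[
2\Res_{s=1/2}Z(s)=2\tr_{1/4}T_n+\hf\tr\big(A(\hf)\Phi(\hf)\big)-\hf\tr A(\hf),
\]
which is \eqref{quarter}. \qed

\section{Proof of Theorem \ref{false}}

In this section $L_n^*$ is the series of \cite{Li} for level $4$. Put $\eta=1$ if
$m$ runs over all divisors in \eqref{liweight}, and $\eta=0$ if it runs over the
square free ones.

\begin{lemma}\label{combination}
If $n\equiv3\pmod4$, then
\[
L_n^*=2L_{2,n}-L_{4,n}+\hf L_{8,n}+\eta\big(L_{1,n}-L_{2,n}+\hf L_{4,n}\big).
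\]
\end{lemma}

\begin{proof}
Consider the pairs $(d,u)$ with $du^2=t^2-4n$. If $t$ is odd, then $u$ is odd and
$d\equiv5\pmod8$. If $t\equiv2\pmod4$, then $u$ is odd and $d\equiv8\pmod{16}$. If
$4\mid t$, the pairs come in couples $(4d_1,u_1)$, $(d_1,2u_1)$ with $u_1$ odd and
$d_1\equiv1\pmod4$; in this case put $\theta=(\frac{d_1}2)=\pm1$. From
\eqref{weight} and \eqref{liweight} we get the first four rows of the table
\[
\begin{array}{l|ccccc}
 &W_1&W_2&W_4&W_8&W_4^*\\ \hline
t\text{ odd}&1&0&0&0&\eta\\
t\equiv2\ (\mathrm{mod}\ 4)&1&1&0&0&2\\
(4d_1,u_1)&1&1&2&2+2\theta&2\\
(d_1,2u_1)&1&3&2+2\theta&2+2\theta&2+2\theta+\eta\\ \hline
\text{couple}&3-\theta&5-\theta&6&4+4\theta&6+\eta
\end{array}
\]
The class number formula gives
$h_{4d_1}\ln\epsilon_{4d_1}=(2-\theta)h_{d_1}\ln\epsilon_{d_1}$. So the total
coefficient of $h_{d_1}\ln\epsilon_{d_1}$ in a couple is $2-\theta$ times the third
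row plus the fourth row. This is the last row. The asserted relation holds in the
first, second and last rows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}\textup{(a)}]
Let $\nu$ be the number of cusps of $\Gamma_0(N)$. Huxley \cite{Hu} proved that
\begin{equation}\label{huxley}
\phi(w):=\det\Phi(w)=\pm\,C^{1-2w}\Big(\frac{\Gamma(1-w)}{\Gamma(w)}\Big)^{\nu}
\prod_\chi\frac{L(2-2w,\bar\chi)}{L(2w,\chi)}
\end{equation}
with a constant $C>0$. The product has one factor for each pair $(m,\chi_1)$ with
$\chi_1$ primitive modulo $q$, $q\mid m$ and $mq\mid N$, and $\chi$ is $\chi_1^2$
regarded as a character modulo $m$. (At a resonance $w$ the matrix $\Phi(1-w)$ is
finite and not invertible, so $\phi$ has a pole and some $L(2w,\chi)$ vanishes.)
For $N=1,2,4,8$ we have $\nu=1,2,3,4$, and all $\nu$ characters are principal. So
if $\rho$ has multiplicity $\mu$, then $\phi$ has a pole of order $\nu\mu$ at
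$\rho/2$.

For these four levels, the class of a cusp is determined by the greatest common
divisor of $N$ and its denominator. The matrices $\gamma$ defining $T_3$ preserve
this divisor. Hence $\gamma g_\fb=\gamma'g_\fb\tau$ with $\gamma'\in\Gamma_0(N)$ and
$\tau$ integral and upper triangular. Like the $\gamma$, the matrices $\tau$
represent the left $SL_2(\Z)$-orbits of integral matrices of determinant $3$. So in
the proof of Lemma~\ref{hecke} we always have $\fc=\fb$, and $\alpha$ takes the
values $3,\frac13,\frac13,\frac13$. Thus
\[
A(w)=e(w)I,\qquad e(w)=3^{w-1/2}+3^{1/2-w},\qquad
\omega(w)=\omega(1-w)=-e(w)\frac{\phi'}\phi(w).
\]

The point $\rho/2$ is not real and lies in the strip $0<\Re s<\hf$. So it is none
of the points $1$, $\hf$, $\hf\pm i\kappa_j$, and $e(\rho/2)\ne0$. By \eqref{final}
and Lemma~\ref{contour},
\[
\Res_{s=\rho/2}L_{N,3}(s)=\nu R_\rho,\qquad
R_\rho=\hf\,3^{(1-\rho)/2}e(\rho/2)\,\mu\ne0 .
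\]
By Lemma~\ref{combination}, $L_3^*$ has residue $(3+\eta/2)R_\rho\ne0$ at $\rho/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}\textup{(b)}]
We use three facts about Maass newforms $f$ with trivial character and Hecke
eigenvalues $\tau_f(n)$; see \cite{Ca} and \cite[\S1.1]{BLS}.
\begin{itemize}
\item The cusp forms of level $N$ and eigenvalue $\lambda$ have a basis consisting
of the functions $f(mz)$, where $f$ is a newform of eigenvalue $\lambda$ and level
$M$, and $mM\mid N$.
\item A newform is determined by $\tau_f(p)$ for almost all primes $p$.
\item If the level of $f$ divides $8$, then its twist by the nontrivial character
$\chi_{-4}$ modulo $4$ is a newform of level $16$. This is a case of
\cite[Lemma~1.4]{BLS}.
\end{itemize}

By Weyl's law \cite[Chapter~11]{Iw}, level $N$ has $\sim\iota(N)R^2/12$ eigenvalues
with $|\kappa_j|\le R$. Since $\iota(2)>2\iota(1)$, infinitely many numbers
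$\lambda=\frac14+\kappa^2>\frac14$ are eigenvalues of newforms of level $2$. Fix one
of them. It is also an eigenvalue for $\Gamma_0(4)$. For $n\equiv3\pmod4$,
Lemma~\ref{combination} and Theorem~\ref{main} give
\[
2n^{i\kappa}\Res_{s=1/2+i\kappa}L_n^*(s)-\tr_\lambda T_n=\sum_fb_f\,\tau_f(n).
\]
Here the trace is taken at level $4$, and $f$ runs over the newforms of eigenvalue
$\lambda$ and level dividing $8$. Counting the functions $f(mz)$ shows that
\[
b_f=\frac\eta2,\quad-\frac12,\quad\frac\eta2-1,\quad\frac12
\]
when $f$ has level $1,2,4,8$ respectively. In particular some $b_f$ is nonzero.

Suppose that the sum vanishes for all $n\equiv3\pmod4$. Then
\[
\sum_fb_f\big(\tau_f(n)-\chi_{-4}(n)\tau_f(n)\big)=0\qquad\text{for all odd }n\ge1.
\]
The forms $f$ and their twists are pairwise distinct newforms, since the twists have
level $16$. They therefore define distinct characters of the algebra spanned by the
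$T_n$ with $n$ odd. Distinct characters of an algebra are linearly independent, so
every $b_f$ is zero. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A. R. Booker and M. Lee, \emph{The Selberg trace formula as a
Dirichlet series}, Forum Math. \textbf{29} (2017); arXiv:1509.04323.

\bibitem{BLS} A. R. Booker, M. Lee and A. Str\"ombergsson, \emph{Twist-minimal
trace formulas and the Selberg eigenvalue conjecture}, J. London Math. Soc.
\textbf{102} (2020); arXiv:1803.06016.

\bibitem{Ca} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann.
\textbf{201} (1973), 301--314.

\bibitem{CL} J. B. Conrey and X.-J. Li, \emph{On the trace of Hecke operators for
Maass forms for congruence subgroups}, Forum Math. \textbf{13} (2001), 447--484.

\bibitem{Ha} Y. Hashimoto, \emph{Arithmetic expressions of Selberg's zeta functions
for congruence subgroups}, J. Number Theory \textbf{122} (2007);
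arXiv:math/0409101.

\bibitem{Hi} H. Hijikata, \emph{Explicit formula of the traces of Hecke operators
for $\Gamma_0(N)$}, J. Math. Soc. Japan \textbf{26} (1974), 56--82.

\bibitem{Hu} M. N. Huxley, \emph{Scattering matrices for congruence subgroups},
Modular Forms (Durham, 1983), Horwood, Chichester, 1984, 141--156.

\bibitem{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed.,
Amer. Math. Soc., Providence, 2002.

\bibitem{Li} X.-J. Li, \emph{On the trace of Hecke operators for Maass forms for
congruence subgroups II}, arXiv:math/0107084. All statements about this paper refer
to the arXiv text, not to the journal version in Forum Math. \textbf{17} (2005).

\bibitem{Po} A. A. Popa, \emph{On the trace formula for Hecke operators on
congruence subgroups, II}, Res. Math. Sci. \textbf{5} (2018); arXiv:1706.02691.

\bibitem{Sa} P. Sarnak, \emph{Class numbers of indefinite binary quadratic forms},
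J. Number Theory \textbf{15} (1982), 229--247.

\bibitem{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular
forms}, Proc. Sympos. Pure Math. \textbf{8}, Amer. Math. Soc., 1965, 1--15.

\bibitem{Za} D. Zagier, \emph{Eisenstein series and the Selberg trace formula I},
Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer,
1981, 303--355.

\end{thebibliography}

\end{document}
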